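\documentclass[orivec]{llncs}
\usepackage{amsmath,amssymb}

\newcommand\nil{\mathbf{0}}
\newcommand\pch[1]{\,{}_{#1}{\oplus}\,}
\newcommand\interp[1]{[\![#1]\!]}
\newcommand\ar[1]{\xrightarrow{#1}}
\newcommand\wk{\Longrightarrow}
\newcommand\dl[1]{\stackrel{#1}{\rightsquigarrow}}
\newcommand\pd[1]{\delta[#1]}
\newcommand\supp[1]{\lceil #1\rceil}
\newcommand\lift[1]{\mathrel{\overline{#1}}}
\newcommand\V{\mathbb{V}}
\newcommand\W{\mathbb{W}}
\newcommand\R{\mathcal{R}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Fc{\mathcal{F}}
\newcommand\fn{\mathit{fn}}
\newcommand\bn{\mathit{bn}}
\newcommand\Act{\mathit{Act}}
\newcommand\Fin{\mathit{Fin}}
\newcommand\Mov{\mathit{Mov}}
\newcommand\conv{\mathit{conv}}
\newcommand\opt{\mathrm{opt}}
\newcommand\pmay{\sqsubseteq_{pmay}}
\newcommand\pmust{\sqsubseteq_{pmust}}
\newcommand\fmay{\sqsubseteq_{pmay}^{\mathit{fin}}}
\newcommand\fmust{\sqsubseteq_{pmust}^{\mathit{fin}}}
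\newcommand\LS{\sqsubseteq_{LS}}
\newcommand\FS{\sqsubseteq_{FS}}
\newcommand\LSi{\sqsubseteq_{LS}^{\infty}}
\newcommand\FSi{\sqsubseteq_{FS}^{\infty}}
\newcommand\lleq{\sqsubseteq_{\Lc}}
\newcommand\fleq{\sqsubseteq_{\Fc}}
\newcommand\sm{\triangleleft}

\title{Characterisations of Testing Preorders for a Probabilistic
$\pi$-Calculus with Recursion and Replication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We characterise the may and must testing preorders of the probabilistic
$\pi$-calculus with guarded recursion and replication, both by
coinductive simulations and by modal logics. Deng and Tiu treated the
finite calculus and left recursion open. For recursive processes such
characterisations were available only without name passing and for
finitely many states. Our results place no restriction on the state
space or on divergence. Must testing coincides with a failure simulation
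that compares probabilities of divergence. May testing coincides with a
simulation in which a state is matched by a sequence of
subdistributions. Examples show that both departures from the
finite-state definitions are needed. Finite tests with rational
probabilities and one success action already determine both preorders.
The main tools are an estimate for optimal stopping, which gives
soundness, and a minimax argument showing that the testing preorders are
themselves simulations.
\end{abstract}

\section{Introduction}

We study testing~\cite{DH84,YL92} for the $\pi$-calculus~\cite{MPW92}
with probabilistic choice, guarded recursion and replication. When a test
$T$ runs in parallel with a process $P$, each way of resolving the
nondeterminism gives a probability of success. Write $\V^+(T,P)$ and
$\V^-(T,P)$ for the supremum and the infimum of these probabilities. They
induce two preorders:
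\begin{itemize}
\item \emph{may testing}: $P\pmay Q$ iff $\V^+(T,P)\le\V^+(T,Q)$ for all
tests $T$;
\item \emph{must testing}: $P\pmust Q$ iff $\V^-(T,P)\le\V^-(T,Q)$ for all
tests $T$.
\end{itemize}
These are the Hoare and the Smyth preorder on the closures of the sets of
outcomes. We write $\fmay$ and $\fmust$ for the variants in which $T$
ranges only over finite tests with rational probabilities.

Deng and Tiu~\cite{DT12} studied these preorders for the finite calculus,
relating them to simulation, failure simulation and two modal logics.
They name replication and recursion as the next problem. For recursive
processes the closest result is that of Deng, van Glabbeek, Hennessy and
Morgan~\cite{DGHM09}. It concerns probabilistic CSP, which has no name
passing, and it requires processes to have finitely many states. That
requirement already fails for simple processes with parallel composition
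under recursion. We remove both restrictions.

\begin{theorem}\label{thm:main}
For all processes $P$ and $Q$, possibly infinite-state and divergent,
\begin{enumerate}
\item $P\pmay Q$ iff $P\fmay Q$ iff $P\LS Q$ iff $P\lleq Q$;
\item $P\pmust Q$ iff $P\fmust Q$ iff $P\FS Q$ iff $P\fleq Q$.
\end{enumerate}
\end{theorem}
Here $\LS$ and $\FS$ are the \emph{limit simulation} and \emph{failure
simulation} preorders of Section~\ref{sec:sim}, and $\lleq$ and $\fleq$
are induced by the logics of Section~\ref{sec:modal}.

Infinite state spaces cause two difficulties. First, a process can
diverge with positive probability without ever reaching a state that can
diverge with probability one. It is therefore not enough to match
almost-sure divergence (Example~\ref{ex:div}). We compare probabilities
of divergence instead, and Lemma~\ref{lm:key} shows that this suffices.
Second, the set of weak derivatives of a process need not be closed. A
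process may then imitate another arbitrarily well without simulating it
(Example~\ref{ex:lim}). For may testing we therefore match a state with a
sequence of subdistributions. For must testing no sequences are needed:
the mass lost in a limit counts as divergence, and a compactness argument
produces exact matching moves.

The proof goes through the intersections $\LSi$ and $\FSi$ of the
finite-depth approximants of the two simulation preorders. We establish
\[
\begin{array}{c}
{\LS}\cup{\lleq}\ \subseteq\ {\LSi}\ \subseteq\ {\pmay}\ \subseteq\
{\fmay}\ \subseteq\ {\LS}\cap{\lleq},\\[3pt]
{\FS}\cup{\fleq}\ \subseteq\ {\FSi}\ \subseteq\ {\pmust}\ \subseteq\
{\fmust}\ \subseteq\ {\FS}\cap{\fleq}.
\end{array}
\]
In each line the first inclusion is given by Lemma~\ref{lm:refl} and
Theorem~\ref{thm:logic}, the second is Theorem~\ref{thm:sound}, the third
is trivial, and the last is Theorem~\ref{thm:complete}. The argument
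needs no congruence results and no vector-based testing.

\section{Processes and probabilistic distributions}\label{sec:pi}

Let $a,b,c,x,y,z$ range over a countably infinite set of names.
\emph{Terms} $P$ and \emph{states} $s$ are given by
\[
\begin{array}{rcl}
P&::=&s\ \mid\ P\pch{p}P\\
s&::=&\nil\ \mid\ a(x).P\ \mid\ \bar ab.P\ \mid\ \tau.P\ \mid\ \omega.P\
\mid\ [a=b]s\ \mid\ [a\ne b]s\\
&&\mid\ s+s\ \mid\ s|s\ \mid\ \nu x.s\ \mid\ {!s}\ \mid\
A\langle\vec a\rangle
\end{array}
\]
with $p\in[0,1]$, and are taken up to renaming of bound names. Each
identifier $A$ has an equation $A(\vec x)=s_A$ in which
$\fn(s_A)\subseteq\vec x$ and every identifier in $s_A$ lies under a
prefix. There may be infinitely many equations. The success action
$\omega$ is not a name, and we abbreviate $\omega.\nil$ to $\omega$.

Any term is a \emph{test}. A term is a \emph{process} if $\omega$ occurs
neither in it nor in the equations on which it depends. It is
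\emph{finite} if it contains no replication and no identifier. Allowing
infinitely many equations means that every finitely branching
probabilistic transition system, with a finite alphabet and finitely
supported targets, is the behaviour of some process: write each action
$a$ as $\bar aa$.

A \emph{subdistribution} is a map $\Theta$ from states to $[0,1]$ with
\emph{mass} $|\Theta|=\sum_s\Theta(s)\le1$. It is a \emph{distribution} if
$|\Theta|=1$. Its support $\supp\Theta$ may be countably infinite. We
write $\pd s$ for a point distribution, $0$ for the zero subdistribution,
and $f(\Theta)=\sum_s\Theta(s)f(s)$ for a real function $f$ on states.
Terms denote distributions by $\interp s=\pd s$ and
$\interp{P\pch pQ}=p\interp P+(1-p)\interp Q$. Parallel composition,
restriction and substitution extend to subdistributions by linearity in
each argument.

Figure~\ref{fig:sos} gives the late semantics. It is that
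of~\cite{DT12}, together with unfolding of identifiers and the finitely
branching rules for replication from~\cite{SW01}.

\begin{figure}[t]
\[
\begin{array}{c}
\dfrac{}{\alpha.P\ar\alpha\interp P}\qquad
\dfrac{s\ar\alpha\Delta}{s+t\ar\alpha\Delta}\qquad
\dfrac{s\ar\alpha\Delta}{[a=a]s\ar\alpha\Delta}\qquad
\dfrac{s\ar\alpha\Delta\quad a\ne b}{[a\ne b]s\ar\alpha\Delta}\\[14pt]
\dfrac{s\ar\alpha\Delta}{s|t\ar\alpha\Delta|\pd t}\qquad
\dfrac{s\ar{a(x)}\Delta\quad t\ar{\bar ab}\Theta}
      {s|t\ar\tau\Delta[b/x]\,|\,\Theta}\qquad
\dfrac{s\ar{a(x)}\Delta\quad t\ar{\bar a(x)}\Theta}
      {s|t\ar\tau\nu x.(\Delta|\Theta)}\\[14pt]
\dfrac{s\ar\alpha\Delta\quad x\notin n(\alpha)}
      {\nu x.s\ar\alpha\nu x.\Delta}\qquad
\dfrac{s\ar{\bar ax}\Delta\quad x\ne a}{\nu x.s\ar{\bar a(x)}\Delta}\qquad
\dfrac{s_A[\vec a/\vec x]\ar\alpha\Delta}
      {A\langle\vec a\rangle\ar\alpha\Delta}\\[14pt]
\dfrac{s\ar\alpha\Delta}{!s\ar\alpha\Delta|\pd{!s}}\qquad
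\dfrac{s\ar{a(x)}\Delta\quad s\ar{\bar ab}\Theta}
      {!s\ar\tau(\Delta[b/x]\,|\,\Theta)|\pd{!s}}\qquad
\dfrac{s\ar{a(x)}\Delta\quad s\ar{\bar a(x)}\Theta}
      {!s\ar\tau(\nu x.(\Delta|\Theta))|\pd{!s}}
\end{array}
\]
\caption{Operational semantics. Symmetric rules are omitted. The bound
name of a label is never free in the source of the conclusion.}
\label{fig:sos}
\end{figure}

As in~\cite{CS04}, we index behaviour by the finite set $N$ of names known
to the observer. Fix a name $z_N\notin N$ for each $N$, and let $S_N$ be
the set of process states with free names in $N$. When
$s\ar{a(x)}\Delta$ we also write $s\ar{ab}\Delta[b/x]$. The visible
actions at $N$ are
\[
\Act_N=\{ab,\ \bar ab\mid a,b\in N\}\ \cup\
\{az_N,\ \bar a(z_N)\mid a\in N\}.
\]
The involution $\alpha\mapsto\alpha^*$ of $\Act_N$ exchanges $ab$ with
$\bar ab$, and $az_N$ with $\bar a(z_N)$. Put $N_\alpha=N\cup n(\alpha)$,
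where $n(\alpha)$ is the set of all names in $\alpha$.

\begin{lemma}\label{lm:sos}
Let $s\in S_N$ and let $t$ be a state with $\fn(t)\subseteq N$.
\begin{enumerate}
\item The state $t$ has finitely many transitions with labels
$\alpha\in\Act_N\cup\{\tau\}$. Each target is a finitely supported
distribution with free names in $N_\alpha$.
\item The targets of the $\tau$-transitions of $t|s$ are exactly:
\begin{itemize}
\item $\pd t|\Delta$, for $s\ar\tau\Delta$;
\item $\Gamma|\pd s$, for $t\ar\tau\Gamma$;
\item for $\alpha\in\Act_N$, $t\ar{\alpha^*}\Gamma$ and
$s\ar\alpha\Delta$, the distribution $\Gamma|\Delta$ if $N_\alpha=N$, and
$\nu z_N.(\Gamma|\Delta)$ otherwise.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use induction on the part of $t$ that lies outside prefixes, for
all $N$ at once. Guardedness ensures that after one unfolding this part
contains no identifier. Item (2) is read off the rules for parallel
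composition, with the extruded name chosen to be $z_N$. \qed
\end{proof}

For subdistributions, $\Theta\ar\alpha\Theta'$ means that
$\Theta=\sum_e x_e\pd{s_e}$ and $\Theta'=\sum_e x_e\Delta_e$ for some
weights $x_e\ge0$ and transitions $s_e\ar\alpha\Delta_e$. In particular
$0\ar\alpha0$. The following notion is from~\cite{DGHM09}.

\begin{definition}[Weak derivation]
We write $\Theta\wk\Theta'$ if there are subdistributions with
$\Theta_0=\Theta$,
\[
\Theta_j=\Theta_j^\times+\Theta_j^\to,\qquad
\Theta_j^\to\ar\tau\Theta_{j+1}\quad(j\ge0),\qquad
\Theta'=\sum_{j\ge0}\Theta_j^\times .
\]
\end{definition}
Thus $\Theta_j^\times$ stops at stage $j$, and mass that never stops is
lost. Both $\ar\alpha$ and $\wk$ are closed under finite convex
combinations, since the witnesses can be combined termwise.

\section{Testing probabilistic processes}\label{sec:test}

Let $\sigma$ range over the signs $+$ and $-$, with $\opt^+=\max$ and
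$\opt^-=\min$. A state $u$ is \emph{successful} if it has an
$\omega$-transition. Put $\V^\sigma_0=0$,
\[
\V^\sigma_{j+1}(u)=
\begin{cases}
1&\text{if $u$ is successful,}\\
\opt^\sigma\{\V^\sigma_j(\Delta)\mid u\ar\tau\Delta\}
 &\text{if $u$ is not successful and has a $\tau$-transition,}\\
0&\text{otherwise,}
\end{cases}
\]
and $\V^\sigma=\sup_j\V^\sigma_j$. The sequence $\V^\sigma_j$ increases.
By Lemma~\ref{lm:sos}(1), $\V^\sigma$ is the least fixed point of this
recursion. We write $\V^\sigma(\Gamma,\Theta)$ for
$\V^\sigma(\Gamma|\Theta)$, and likewise for $\V_j^\sigma$; a term or
state in either position stands for its distribution. An outermost
restriction does not change these values, so we need not restrict the
free names of $T|P$.

This completes the definition of $\pmay$ and $\pmust$. The numbers
$\V^\pm$ are the usual extremal reachability probabilities of a Markov
decision process~\cite{Put94}. For finite terms they are the maximum and
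minimum of the outcome set of~\cite{DT12}, so our preorders extend the
ones considered there.

We shall compute test values by optimal stopping. For $h:S_N\to[0,1]$ put
$\W^\sigma_0h=0$,
\[
\W^\sigma_{k+1}h(s)=\opt^\sigma\bigl(\{h(s)\}\cup
\{\W^\sigma_kh(\Delta)\mid s\ar\tau\Delta\}\bigr),
\]
and $\W^\sigma h=\sup_k\W^\sigma_kh$. Again $\W^\sigma h$ is the least
fixed point of the recursion.

\begin{lemma}\label{lm:stop}
For every subdistribution $\Theta$ on $S_N$,
\[
\W^+h(\Theta)=\sup\{h(\Theta')\mid\Theta\wk\Theta'\},\qquad
\W^-h(\Theta)=\min\{h(\Theta')\mid\Theta\wk\Theta'\},
\]
and the minimum is attained.
\end{lemma}
\begin{proof}
Along any derivation $\Theta\wk\Theta'$ we have
\[
\W^+h(\Theta_j)\ge h(\Theta_j^\times)+\W^+h(\Theta_{j+1}),\qquad
\W^-_{k+1}h(\Theta_j)\le h(\Theta_j^\times)+\W^-_kh(\Theta_{j+1}).
\]
Iterating gives $\W^+h(\Theta)\ge h(\Theta')$ and
$\W^-_kh(\Theta)\le h(\Theta')$ for all $k$. By monotone convergence,
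$\W^-h(\Theta)\le h(\Theta')$.

For the converse with $\sigma=+$, fix $k$. At stage $j<k$ let each state
$s$ stop or move according to an option attaining $\W^+_{k-j}h(s)$, and
let everything stop at stage $k$. Then $h(\Theta')\ge\W^+_kh(\Theta)$,
and the right side tends to $\W^+h(\Theta)$.

For $\sigma=-$, let each state always take an option attaining the minimum
in the fixed-point equation. Then
$\W^-h(\Theta_j)=h(\Theta_j^\times)+\W^-h(\Theta_{j+1})$ for all $j$, so
$\W^-h(\Theta)\ge h(\Theta')$. \qed
\end{proof}

Taking $h=1$, we define the \emph{convergence probability}
$\conv=\W^-1$. Thus
$\conv(\Theta)=\min\{|\Theta'|\mid\Theta\wk\Theta'\}$.

Let $t$ be a state that is not successful, with $\fn(t)\subseteq N$. For
$s\in S_N$ let
\[
E^\sigma_t(s)=\{\V^\sigma(\Gamma,s)\mid t\ar\tau\Gamma\}\cup
\{\V^\sigma(\Gamma,\Delta)\mid\alpha\in\Act_N,\ t\ar{\alpha^*}\Gamma,\
s\ar\alpha\Delta\}.
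\]
The \emph{exit functions} of $t$ are $h^+_t(s)=\max(E^+_t(s)\cup\{0\})$ and
\[
h^-_t(s)=\begin{cases}
0&\text{if $t|s$ has no $\tau$-transition,}\\
\min(E^-_t(s)\cup\{1\})&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lm:exit}
If $t$ is not successful, then $\V^\sigma(t,s)=\W^\sigma h^\sigma_t(s)$ for
all $s\in S_N$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:sos}(2), $\V^\sigma(t,\cdot)$ is a fixed point of the
recursion defining $\W^\sigma h_t^\sigma$, so it lies above the least one.
Conversely, $\V^\sigma_j\le\V^\sigma$ gives
\[
\V^\sigma_{j+1}(t,s)\le\opt^\sigma\bigl(\{h^\sigma_t(s)\}\cup
\{\V^\sigma_j(t,\Delta)\mid s\ar\tau\Delta\}\bigr).
\]
Hence $\V^\sigma_j(t,\cdot)\le\W^\sigma h^\sigma_t$ by induction on $j$.
\qed
\end{proof}
In particular, two test states with the same transitions have the same
values.

\begin{lemma}\label{lm:mono}
Let $\Theta\wk\Theta'$. Then $\V^+(t,\Theta)\ge\V^+(t,\Theta')$. If $t$ is
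not successful, then also $\V^-_j(t,\Theta)\le\V^-_j(t,\Theta')$ for all
$j$.
\end{lemma}
\begin{proof}
The function $h=\V^+(t,\cdot)$ satisfies $h(s)\ge h(\Delta)$ whenever
$s\ar\tau\Delta$. So $\W^+h\le h$, and Lemma~\ref{lm:stop} applies.

Now let $t$ be unsuccessful and $h=\V^-_j(t,\cdot)$. For $i<j$, the number
$\V^-_{i+1}(t,s)$ is at most $h(s)$, and at most $\V^-_i(t,\Delta)$
whenever $s\ar\tau\Delta$. By induction $\V^-_i(t,\cdot)\le\W^-h$ for all
$i\le j$. Therefore $h(\Theta)\le\W^-h(\Theta)\le h(\Theta')$. \qed
\end{proof}

\section{Limit simulation and failure simulation}\label{sec:sim}

Our simulations relate states to \emph{configurations} $C,D$. There is one
kind of configuration for each testing preorder.

\begin{definition}[Configurations]\label{def:conf}
A \emph{must-configuration} over $N$ is a subdistribution on $S_N$. For
$\alpha\in\Act_N$ we write $C\dl\alpha D$ if $C\wk\Lambda\ar\alpha D$ for
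some $\Lambda$.

A \emph{may-configuration} over $N$ is a sequence $(\Theta^n)_{n\ge1}$ of
subdistributions on $S_N$ with $|\Theta^n|\to1$. A distribution is
identified with a constant sequence, and convex combinations are formed
termwise. Between may-configurations we write
\begin{itemize}
\item $(\Theta^n)\wk(\Phi^n)$ if for each $n$ there is $\Lambda$ with
$\Theta^n\wk\Lambda\ge\Phi^n$;
\item $(\Theta^n)\dl\alpha(\Phi^n)$ if for each $n$ there are
$\Lambda,\Lambda'$ with $\Theta^n\wk\Lambda'+\Lambda$ and
$\Lambda\ar\alpha\Phi^n$.
\end{itemize}
In both kinds, the target of $\dl\alpha$ is a configuration over
$N_\alpha$.
\end{definition}
A may-configuration can discard mass when it moves. The amount discarded
tends to zero, because the target is again a may-configuration.

It is convenient to absorb internal moves into the lifting of a relation.
Let $\R$ relate states to configurations, and let $\Delta$ be a finitely
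supported distribution. We put
\[
\Delta\lift\R C\quad\text{iff}\quad
C\wk\sum_{s\in\supp\Delta}\Delta(s)\cdot C_s
\ \text{ for some configurations $C_s$ with } s\mathrel\R C_s .
\]
Write $s{\downarrow_a}$ if $s$ has an input on $a$, and
$s{\downarrow_{\bar a}}$ if it has a free or bound output on $a$. For
$X\subseteq N\cup\bar N$, the state $s$ \emph{refuses} $X$ if it has no
$\tau$-transition and $s{\downarrow_\mu}$ fails for all $\mu\in X$. A
subdistribution refuses $X$ if every state in its support does.

\begin{definition}\label{def:sim}
Let $\R=(\R_N)_N$ be a family in which $\R_N$ relates $S_N$ to
configurations over $N$. Consider the following conditions on a pair
$s\mathrel{\R_N}C$.
\begin{enumerate}
\item If $s\ar\tau\Delta$, then $\Delta\lift{\R_N}C$.
\item If $s\ar\alpha\Delta$ with $\alpha\in\Act_N$, then $C\dl\alpha D$ and
$\Delta\lift{\R_{N_\alpha}}D$ for some $D$.
\item If $s$ refuses $X$, then $C\wk D$ for some $D$ that refuses $X$.
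\item $\conv(C)\le\conv(s)$.
\end{enumerate}
The family is a \emph{limit simulation} if it uses may-configurations and
all its pairs satisfy 1 and 2. It is a \emph{failure simulation} if it uses
must-configurations and all its pairs satisfy 1--4. Let $\sm_{LS}$ and
$\sm_{FS}$ be the largest such families. Define
\[
\begin{array}{lcl}
P\LS Q&\text{ iff }&\interp P\lift{\sm_{LS}}\interp Q
 \text{ at every }N\supseteq\fn(P,Q),\\
P\FS Q&\text{ iff }&\interp Q\lift{\sm_{FS}}\interp P
 \text{ at every }N\supseteq\fn(P,Q).
\end{array}
\]
\end{definition}
The received name is part of the action in clause~2, so these are early
simulations, as in~\cite{DT12}.

For either kind, let $\sm^0$ relate everything. Let $s\sm^{k+1}C$ mean that
the relevant clauses hold with $\sm^k$ in place of $\R$. The clauses are
monotone in $\R$, so ${\sm^{k+1}}\subseteq{\sm^k}$. We write $P\LSi Q$,
respectively $P\FSi Q$, if the condition defining $\LS$, respectively
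$\FS$, holds with $\sm^k$ in place of $\sm$ for every $k$.

\begin{lemma}\label{lm:refl}
For both kinds, $s\sm\pd s$, and ${\sm}\subseteq{\sm^k}$ for all $k$.
Hence ${\LS}\subseteq{\LSi}$ and ${\FS}\subseteq{\FSi}$.
\end{lemma}
\begin{proof}
The pairs $(s,\pd s)$ satisfy the clauses, each transition being matched
by itself. The inclusion follows by induction on $k$. \qed
\end{proof}

The next two examples show why the finite-state definitions have to change.

\begin{example}\label{ex:div}
For finite-state processes one can replace clause~4 by ``if
$\pd s\wk0$ then $C\wk0$'' \cite{DGHM09}. The authors of that paper
already knew that this depends on finiteness. In our calculus, take
\[
B=\tau.(\nil\pch{1/3}(B|B)).
\]
A state reachable from $B$ consists of $m$ copies of $B$ and some copies
of $\nil$. Each step lowers $m$ by one with probability $1/3$ and raises
it by one with probability $2/3$. So the state has convergence
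probability $2^{-m}>0$. Relating all these states to $\pd\nil$ satisfies
clauses 1--3 and the weaker divergence clause. Yet $\nil\not\pmust B$,
because $\V^-(\tau.\omega,\nil)=1$ and $\V^-(\tau.\omega,B)=1/2$.
\end{example}

\begin{example}\label{ex:lim}
Let $P=A\langle a\rangle$ and $Q=\nu c.G\langle a,c\rangle$, where
\[
A(a)=\bar aa.A\langle a\rangle,\qquad
G(a,c)=\tau.\bigl(G\langle a,c\rangle\,|\,c(x).\bar aa.\nil\bigr)
+\tau.{!\bar cc.\nil}.
\]
The process $Q$ stores some number $m$ of outputs and then releases them.
Call a state after the release, with $m$ outputs left, an $m$-state.

Relate $P$ to every sequence $(\Theta^n)$ such that, for all large $n$,
$\Theta^n$ is the point distribution of an $m_n$-state, where
$m_n\to\infty$. This is a limit simulation, and $\interp Q$ moves
internally to such a sequence. So $P\LS Q$, and $P\pmay Q$ by
Theorem~\ref{thm:sound}.

No simulation by single distributions witnesses this, even with infinite
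derivations. After matching the first output, $Q$ gives positive
probability to some $m$-state, and then it cannot match $m+1$ further
outputs with full mass.
\end{example}

\section{Soundness of the simulation preorders}\label{sec:sound}

In this section all test states considered at $N$ have their free names in
$N$. The distributions $\Gamma$ (of test states) and $\Delta$ (of process
states) have finite support. Tests may be recursive.

\subsection{Limit simulation}

\begin{proposition}\label{prop:may}
If $\Delta\lift{\sm^k_{LS}}(\Theta^n)$, then
$\V^+_k(\Gamma,\Delta)\le\liminf_n\V^+(\Gamma,\Theta^n)$.
\end{proposition}
\begin{proof}
We use induction on $k$, for all $N$ at once. For each $k$ it suffices to
show that
\[
s\sm^k(\Theta^n)\quad\text{implies}\quad
\V^+_k(t,s)\le\liminf_n\V^+(t,\Theta^n).
\]
The lifted statement then follows from Lemma~\ref{lm:mono}, linearity and
the superadditivity of $\liminf$. The case $k=0$ is trivial.

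Let $s\sm^{k+1}(\Theta^n)$. If $t$ is successful, the right side is
$\lim_n|\Theta^n|=1$. Otherwise, by Lemma~\ref{lm:sos}(2),
$\V^+_{k+1}(t,s)$ is either zero or one of the following.
\begin{itemize}
\item $\V^+_k(t,\Delta)$ with $s\ar\tau\Delta$. Use clause~1 and the
induction hypothesis.
\item $\V^+_k(\Gamma,s)$ with $t\ar\tau\Gamma$. Use $s\sm^k(\Theta^n)$, the
induction hypothesis and $\V^+(\Gamma,\Theta^n)\le\V^+(t,\Theta^n)$.
\item $\V^+_k(\Gamma,\Delta)$ with $t\ar{\alpha^*}\Gamma$ and
$s\ar\alpha\Delta$. Clause~2 gives $(\Theta^n)\dl\alpha(\Phi^n)$ with
$\Delta\lift{\sm^k}(\Phi^n)$. If $\Theta^n\wk\Lambda'+\Lambda$ and
$\Lambda\ar\alpha\Phi^n$, then
$\V^+(t,\Theta^n)\ge\V^+(t,\Lambda)\ge\V^+(\Gamma,\Phi^n)$. Apply the
induction hypothesis at $N_\alpha$. \qed
\end{itemize}
\end{proof}

\subsection{Failure simulation}

Since $\W^-h$ is a \emph{least} fixed point, a function satisfying the
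corresponding local inequalities need not lie below it. The next lemma
shows that the additional bound in clause~4 is enough.

\begin{lemma}\label{lm:key}
Let $g,h:S_N\to[0,1]$. Suppose that $g\le h$, that $g\le\conv$, and that
$g(s)\le g(\Delta)$ whenever $s\ar\tau\Delta$. Then $g\le\W^-h$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:stop}, choose a derivation $\pd s\wk\Theta'$ with
$h(\Theta')=\W^-h(s)$. The hypotheses give
$g(\Theta_i)\le h(\Theta_i^\times)+g(\Theta_{i+1})$. Hence, for every $j$,
\[
g(s)\le\sum_{i<j}h(\Theta_i^\times)+g(\Theta_j)
\le\W^-h(s)+\conv(\Theta_j).
\]
The tail of the derivation shows that
$\Theta_j\wk\sum_{i\ge j}\Theta_i^\times$. So
$\conv(\Theta_j)\le\sum_{i\ge j}|\Theta_i^\times|$. This is the tail of a
convergent series, and it tends to $0$. \qed
\end{proof}

\begin{proposition}\label{prop:must}
If $\Delta\lift{\sm^k_{FS}}\Theta$ for all $k$, then
$\V^-(\Gamma,\Theta)\le\V^-(\Gamma,\Delta)$.
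\end{proposition}
\begin{proof}
We omit the sign $-$. At each $N$ define
\[
g_{j,k}(t,s)=\sup\{\V_j(t,\Theta)\mid s\sm^k\Theta\},\qquad
g_j(t,s)=\inf_kg_{j,k}(t,s),
\]
and extend both functions bilinearly. The numbers $g_{j,k}(t,s)$ decrease
with $k$. Hence $g_{j,k}(\Gamma,\Delta)\to g_j(\Gamma,\Delta)$ as
$k\to\infty$. We first observe that
\begin{equation}\label{eq:lift}
\Delta\lift{\sm^k}\Theta\quad\text{implies}\quad
\V_j(\Gamma,\Theta)\le g_{j,k}(\Gamma,\Delta).
\end{equation}
It is enough to check this for $\Gamma=\pd t$ and $j\ge1$. If $t$ is
successful, the right side is $1$ by Lemma~\ref{lm:refl}. Otherwise it
follows from Lemma~\ref{lm:mono} and the definition of lifting.

We claim that $g_j(t,s)\le\V(t,s)$ for all $j,N,t,s$. Given the claim,
letting $k\to\infty$ and then $j\to\infty$ in \eqref{eq:lift} proves the
proposition.

The claim is proved by induction on $j$. It is trivial for $j=0$, and also
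when $t$ is successful. So let $t$ be unsuccessful and put
$g=g_{j+1}(t,\cdot)$. By Lemma~\ref{lm:exit} it suffices to verify the
hypotheses of Lemma~\ref{lm:key} with $h=h^-_t$. In each case below we
take an arbitrary $\Theta$ with $s\sm^{k+1}\Theta$ and bound
$\V_{j+1}(t,\Theta)$. We then take the supremum over $\Theta$ and let
$k\to\infty$.
\begin{itemize}
\item Suppose $s\ar\tau\Delta$. Clause~1 and \eqref{eq:lift} give
$\V_{j+1}(t,\Theta)\le g_{j+1,k}(t,\Delta)$. So $g(s)\le g(\Delta)$.

\item By clause~4, $\Theta\wk\Theta'$ for some $\Theta'$ with
$|\Theta'|\le\conv(s)$. Lemma~\ref{lm:mono} gives
$\V_{j+1}(t,\Theta)\le|\Theta'|$. So $g(s)\le\conv(s)$.

\item Suppose $t\ar\tau\Gamma$. Then
$\V_{j+1}(t,\Theta)\le\V_j(\Gamma,\Theta)\le g_{j,k}(\Gamma,s)$. So
$g(s)\le\V(\Gamma,s)$ by the induction hypothesis.

\item Suppose $t\ar{\alpha^*}\Gamma$ and $s\ar\alpha\Delta$. Clause~2 gives
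$\Theta\wk\Lambda\ar\alpha\Phi$ with $\Delta\lift{\sm^k}\Phi$. By
Lemma~\ref{lm:mono} and \eqref{eq:lift},
\[
\V_{j+1}(t,\Theta)\le\V_{j+1}(t,\Lambda)\le\V_j(\Gamma,\Phi)
\le g_{j,k}(\Gamma,\Delta).
\]
So $g(s)\le\V(\Gamma,\Delta)$ by the induction hypothesis at $N_\alpha$.

\item Suppose $t|s$ has no $\tau$-transition. Then $t$ has none, and $s$
refuses $X=\{\mu\mid t{\downarrow_{\bar\mu}}\}$. Clause~3 gives
$\Theta\wk\Theta'$ with $\Theta'$ refusing $X$. No state $t|s'$ with
$s'\in\supp{\Theta'}$ has a $\tau$-transition, so
$\V_{j+1}(t,\Theta)\le\V_{j+1}(t,\Theta')=0$. Hence $g(s)=0$.
\end{itemize}
The last three cases, together with $g\le1$, show that $g\le h^-_t$. \qed
\end{proof}

\subsection{Soundness}

\begin{theorem}\label{thm:sound}
If $P\LSi Q$ then $P\pmay Q$. If $P\FSi Q$ then $P\pmust Q$.
\end{theorem}
\begin{proof}
Given a test $T$, take $N=\fn(T,P,Q)$ and $\Gamma=\interp T$. In the first
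case Proposition~\ref{prop:may} gives $\V^+_k(T,P)\le\V^+(T,Q)$ for all
$k$, and we let $k\to\infty$. The second case is
Proposition~\ref{prop:must} with $\Delta=\interp Q$ and
$\Theta=\interp P$. \qed
\end{proof}

\section{Modal logics}\label{sec:modal}

The formulas of $\Fc$ at $N$ are
\[
\varphi::=\top\ \mid\ \varphi\wedge\varphi\ \mid\
\langle\alpha\rangle\varphi'\ \mid\
\textstyle\bigoplus_{i\in I}p_i\cdot\varphi_i\ \mid\
\mathbf{ref}(X)\ \mid\ \mathbf{div}(r).
\]
Here $\alpha\in\Act_N$ and $\varphi'$ is a formula at $N_\alpha$. The set
$I$ is finite, possibly a singleton, and the $p_i>0$ sum to $1$. Finally
$X\subseteq N\cup\bar N$ and $r\in[0,1]$. The logic $\Lc$ is obtained by
omitting $\mathbf{ref}$ and $\mathbf{div}$.

\begin{definition}
We interpret $\Lc$ on may-configurations and $\Fc$ on must-configurations.
Truth and conjunction have their usual meaning, and
\begin{itemize}
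\item $C\models\langle\alpha\rangle\varphi$ iff $C\dl\alpha D$ for some
$D\models\varphi$;
\item $C\models\bigoplus_ip_i\cdot\varphi_i$ iff $C\wk\sum_ip_i\cdot C_i$
for some $C_i\models\varphi_i$;
\item $C\models\mathbf{ref}(X)$ iff $C\wk D$ for some $D$ that refuses $X$;
\item $C\models\mathbf{div}(r)$ iff $\conv(C)\le1-r$.
\end{itemize}
We write $P\lleq Q$ if, at every $N\supseteq\fn(P,Q)$, each $\Lc$-formula
satisfied by $\interp P$ is satisfied by $\interp Q$. We write $P\fleq Q$
if, at every such $N$, each $\Fc$-formula satisfied by $\interp Q$ is
satisfied by $\interp P$.
\end{definition}

\begin{remark}
Our input modalities specify the received name, like the free input
modality of~\cite{MPW93}. The arXiv version of~\cite{DT12} has only a
modality that quantifies over all received names, and it has no name
comparison in formulas. That is too weak even for finite processes. After
receiving a fresh name, $a(x).[x=b]\bar cc.\nil$ is deadlocked. So every
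refusal-free formula of that logic which it satisfies also holds of
$a(x).\nil$. The test $\bar ab.c(y).\omega$ nevertheless separates the
two. None of our proofs relies on a result of~\cite{DT12}.
\end{remark}

We stratify the characteristic formulas of~\cite{DGHM08,DT12} by depth, in
the manner of~\cite{HM85}. For $s\in S_N$ put $\varphi^0_s=\top$,
$\varphi^k_\Delta=\bigoplus_{s\in\supp\Delta}\Delta(s)\cdot\varphi^k_s$,
and
\[
\varphi^{k+1}_s=
\bigwedge_{s\ar\tau\Delta}\varphi^k_\Delta\ \wedge
\bigwedge_{\substack{s\ar\alpha\Delta\\ \alpha\in\Act_N}}
\langle\alpha\rangle\varphi^k_\Delta\ \wedge
\bigwedge_{s\text{ refuses }X}\mathbf{ref}(X)\ \wedge\
\mathbf{div}(1-\conv(s)).
\]
Under $\langle\alpha\rangle$ the formula $\varphi^k_\Delta$ is formed at
$N_\alpha$. For $\Lc$ the $\mathbf{ref}$ and $\mathbf{div}$ conjuncts are
dropped. All conjunctions are finite, by Lemma~\ref{lm:sos}(1) and the
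finiteness of $N$.

\begin{lemma}\label{lm:char}
For both kinds, $C\models\varphi^k_s$ iff $s\sm^kC$, and
$C\models\varphi^k_\Delta$ iff $\Delta\lift{\sm^k}C$.
\end{lemma}
\begin{proof}
For each $k$ the second equivalence follows from the first, because the
semantics of $\bigoplus$ is the definition of lifting. The first is
trivial for $k=0$. By the second equivalence for $k$, the four groups of
conjuncts in $\varphi_s^{k+1}$ express clauses 1--4 with $\sm^k$ in place
of $\R$. \qed
\end{proof}

\begin{theorem}\label{thm:logic}
If $P\lleq Q$ then $P\LSi Q$. If $P\fleq Q$ then $P\FSi Q$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lm:refl} and~\ref{lm:char}, we have
$\interp P\models\varphi^k_{\interp P}$ for all $k$ and $N$. If
$P\lleq Q$, then $\interp Q$ satisfies the same formulas, and
Lemma~\ref{lm:char} gives $P\LSi Q$. For the second statement exchange the
roles of $P$ and $Q$. \qed
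\end{proof}

\section{Completeness of the simulation preorders}\label{sec:comp}

Fix a sign $\sigma$ and abbreviate $\V^\sigma(T,\Theta)$ to $T(\Theta)$.
Let $\Fin_N$ be the countable set of finite tests with rational
probabilities and free names in $N$. Note that $\omega(\Theta)=|\Theta|$,
that $\nil(\Theta)=0$, and that
$(\bigoplus_ip_i\cdot T_i)(\Theta)=\sum_ip_i\cdot T_i(\Theta)$.

\subsection{Tests for moves}

A \emph{shape} $\kappa$ at $N$ is either an integer $r\ge1$ or an action
$\alpha\in\Act_N$. The shape $r$ has \emph{slots} $1,\dots,r$, all over
$N$. The shape $\alpha$ has a slot $0$ over $N$ and a slot $1$ over
$N_\alpha$. The \emph{moves} of a subdistribution $\Theta$ are
\[
\begin{array}{rcl}
\Mov_r(\Theta)&=&\{(\Theta_1,\dots,\Theta_r)\mid
 \Theta\wk\Theta_1+\dots+\Theta_r\},\\[2pt]
\Mov_\alpha(\Theta)&=&\{(\Theta_0,\Theta_1)\mid
 \Theta\wk\Theta_0+\Lambda\text{ and }\Lambda\ar\alpha\Theta_1
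 \text{ for some }\Lambda\}.
\end{array}
\]
These sets are non-empty and convex.

For each slot $i$, let $T_i$ be a finite test with rational probabilities
whose free names lie in the name set of that slot. We define
$U_\kappa(\vec T)\in\Fin_N$ by
\[
U_r(\vec T)=\tau.T_1+\dots+\tau.T_r,\qquad
U_\alpha(T_0,T_1)=\tau.T_0+u_\alpha .
\]
To define $u_\alpha$, write $\interp{T_1}=\sum_lq_l\pd{t_l}$ and $z=z_N$,
and pick $x\notin N$. Let $e=\nil$ if $\sigma=+$, and $e=\omega$ if
$\sigma=-$. For $a,b\in N$ put
\[
\begin{array}{rcl}
u_{ab}&=&\bar ab.T_1,\\[2pt]
u_{az}&=&\nu z.\bar az.T_1,\\[2pt]
u_{\bar ab}&=&a(x).\bigoplus_lq_l\cdot
 \bigl([x=b]t_l+[x\ne b]e\bigr),\\[2pt]
u_{\bar a(z)}&=&a(z).\bigoplus_lq_l\cdot
 \bigl([z\ne N]t_l+\sum_{c\in N}[z=c]e\bigr).
\end{array}
\]
Here $[z\ne N]$ is the sequence of guards $[z\ne c]$ for $c\in N$. This
way of recognising a fresh name is taken from~\cite{BD95,DT12}.

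\begin{lemma}\label{lm:tests}
For every shape $\kappa$ and subdistribution $\Theta$ on $S_N$,
\[
\sigma\,U_\kappa(\vec T)(\Theta)=
\sup\Bigl\{\sigma\sum_iT_i(\Theta_i)\ \Bigm|\
(\Theta_i)_i\in\Mov_\kappa(\Theta)\Bigr\}.
\]
\end{lemma}
\begin{proof}
The state $U_\kappa(\vec T)$ is not successful and has a $\tau$-transition.
Let $h$ be its exit function for the sign $\sigma$. For $\kappa=r$ we have
$h(s)=\opt^\sigma\{T_1(s),\dots,T_r(s)\}$.

Now let $\kappa=\alpha$. If $\alpha$ is an input, then $u_\alpha$
synchronises exactly with the $\alpha$-transitions of $s$, and continues
as $T_1$. If $\alpha$ is an output on $a$, then $u_\alpha$ synchronises
with every output on $a$. After the action $\alpha$, its $l$-th
continuation has the transitions of $t_l$. After any other output, each
continuation has the transitions of $e$. The value is then $0$ for
$\sigma=+$ and $1$ for $\sigma=-$, which does not affect $\opt^\sigma$. So
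in all cases
\[
h(s)=\opt^\sigma\bigl(\{T_0(s)\}\cup
\{T_1(\Delta)\mid s\ar\alpha\Delta\}\bigr).
\]

A move consists of a derivation $\Theta\wk\Theta'$ followed by a division
of the mass of each state of $\Theta'$ among the options listed in $h$.
For fixed $\Theta'$, the optimum of $\sum_iT_i(\Theta_i)$ over all such
divisions is $h(\Theta')$. Lemmas~\ref{lm:stop} and~\ref{lm:exit} complete
the proof. \qed
\end{proof}

We need two more tests for $\sigma=-$. The exit function of $\tau.\omega$
is the constant $1$. The exit function of
\[
R_X=\sum_{a\in X}\bar aa.\omega+\sum_{\bar a\in X}a(x).\omega
\]
is $0$ on states that refuse $X$ and $1$ elsewhere. So by
Lemmas~\ref{lm:stop} and~\ref{lm:exit},
\begin{equation}\label{eq:atoms}
\V^-(\tau.\omega,\Theta)=\conv(\Theta),\qquad
\V^-(R_X,\Theta)=0\ \text{ iff }\ \Theta\models\mathbf{ref}(X).
\end{equation}

\subsection{Transferring moves}

Lemma~\ref{lm:tests} yields a good move for each single tuple of tests.
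The following minimax argument yields one move that is good for finitely
many tests at once. Separation of convex sets was used for a related
purpose in~\cite{DGMZ07}.

\begin{lemma}\label{lm:minimax}
Let $\kappa$ be a shape at $N$ and let $\varepsilon>0$. Let $F$ be a finite
non-empty set of pairs $(i,T)$, where $i$ is a slot and $T$ is a finite
test with rational probabilities over its name set. Then there is a finite
$G\subseteq\Fin_N$ with the following property. If subdistributions
$\Delta,\Theta$ on $S_N$ satisfy
\[
\sigma\bigl(U(\Theta)-U(\Delta)\bigr)\ge-\varepsilon
\quad\text{for all }U\in G,
\]
then for each $(\Delta_i)_i\in\Mov_\kappa(\Delta)$ there is
$(\Theta_i)_i\in\Mov_\kappa(\Theta)$ with
\[
\sigma\bigl(T(\Theta_i)-T(\Delta_i)\bigr)>-3\varepsilon
\quad\text{for all }(i,T)\in F.
\]
\end{lemma}
\begin{proof}
Choose a finite set $M$ of rational probability vectors on $F$ such that
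every probability vector on $F$ is within $\ell_1$-distance $\varepsilon$
of $M$. For $w\in M$ and a slot $i$, let $T^w_i$ behave as $T$ with
probability $w(i,T)$, for each $T$ with $(i,T)\in F$, and as $\nil$ with
the remaining probability. Let $U^w=U_\kappa((T^w_i)_i)$ and
$G=\{U^w\mid w\in M\}$.

Given $\Delta$, $\Theta$ and $(\Delta_i)_i$ as in the statement, consider
\[
K=\Bigl\{\bigl(\sigma(T(\Theta_i)-T(\Delta_i))\bigr)_{(i,T)\in F}
\ \Bigm|\ (\Theta_i)_i\in\Mov_\kappa(\Theta)\Bigr\}\subseteq[-1,1]^F .
\]
This set is non-empty and convex. Suppose that it misses the open convex
set $O=(-3\varepsilon,\infty)^F$. By separation in $\mathbb R^F$, there is
$w_0\ne0$ with $w_0\cdot v\le w_0\cdot v'$ for all $v\in K$ and $v'\in O$.
Since $O$ is unbounded upwards in every coordinate, $w_0\ge0$. Scale $w_0$
to a probability vector. Then $w_0\cdot v\le-3\varepsilon$ on $K$, so some
$w\in M$ satisfies $w\cdot v\le-2\varepsilon$ on $K$. Applying
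Lemma~\ref{lm:tests} to both $\Theta$ and $\Delta$ gives
\[
\sigma\bigl(U^w(\Theta)-U^w(\Delta)\bigr)\le
\sup_{(\Theta_i)_i}\sigma\sum_i\bigl(T^w_i(\Theta_i)-T^w_i(\Delta_i)\bigr)
=\sup_{v\in K}w\cdot v\le-2\varepsilon .
\]
This contradicts the assumption on $G$. \qed
\end{proof}

The set $\Mov_\kappa(\Theta)$ need not be closed. It still behaves like a
compact set with respect to \emph{upper} bounds on test values, and these
are the bounds that must testing requires.

\begin{lemma}\label{lm:compact}
Consider a family of conditions on a move
$(\Theta_i)_i\in\Mov_\kappa(\Theta)$, each of the form $T(\Theta_i)\le b$
for a slot $i$, a test $T$ and a real $b$. If every finite subfamily is
satisfied by some move, then one move satisfies the whole family.
\end{lemma}
\begin{proof}
A \emph{policy} $\rho$ consists of two kinds of choices:
\begin{itemize}
\item for each stage $j\ge0$ and each $s\in S_N$, a probability vector on
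the set consisting of ``stop'' and the $\tau$-transitions of $s$;
\item for each $s\in S_N$, a probability vector on its final options. These
are the slots if $\kappa=r$. They are slot $0$ and the
$\alpha$-transitions of $s$ if $\kappa=\alpha$.
\end{itemize}
By Lemma~\ref{lm:sos}(1) the policies form a product of finite-dimensional
simplices, which is compact by Tychonoff's theorem.

A policy determines a move $(\Theta^\rho_i)_i$: divide the mass of each
state, at each stage and at the end, in the prescribed proportions. Every
move arises in this way. Take the proportions used by its witnesses, and
choose arbitrarily at states that carry no mass.

The number $T(\Theta_i^\rho)$ is a sum over the finite paths that start in
$\supp\Theta$ and end in slot $i$. Each summand is a non-negative constant
times a finite product of coordinates of $\rho$. So
$\rho\mapsto T(\Theta_i^\rho)$ is a supremum of continuous functions, and
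each condition defines a closed set of policies. These sets have the
finite intersection property, so they have a common point. \qed
\end{proof}

For configurations over $N$, define $C\preceq D$ as follows.
\begin{itemize}
\item For must-configurations, $\V^-(T,D)\le\V^-(T,C)$ for all
$T\in\Fin_N$.
\item For may-configurations $C=(\Delta^n)$ and $D=(\Theta^n)$,
\[
\liminf_n\bigl(\V^+(T,\Theta^n)-\V^+(T,\Delta^n)\bigr)\ge0
\quad\text{for all }T\in\Fin_N .
\]
\end{itemize}

\begin{proposition}\label{prop:transfer}
Let $C\preceq D$ be configurations of either kind over $N$.
\begin{enumerate}
\item If $C\dl\alpha C'$, then $D\dl\alpha D'$ for some $D'$ with
$C'\preceq D'$ over $N_\alpha$.
\item If $C\wk\sum_{i=1}^rp_i\cdot C_i$, where the $p_i>0$ sum to $1$, then
$D\wk\sum_{i=1}^rp_i\cdot D_i$ for some $D_i$ with $C_i\preceq D_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Must-configurations.} Take $\sigma=-$ and any
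$(\Delta_i)_i\in\Mov_\kappa(C)$. Consider all conditions
$T(\Theta_i)\le T(\Delta_i)+\eta$, where $i$ is a slot, $T$ is a finite
test with rational probabilities over its name set, and $\eta>0$. By
Lemma~\ref{lm:minimax}, any finitely many of them are satisfied by a move
of $D$. By Lemma~\ref{lm:compact} there is
$(\Theta_i)_i\in\Mov_\kappa(D)$ with $\Delta_i\preceq\Theta_i$ for all $i$.
The test $\omega$ shows that $|\Theta_i|\le|\Delta_i|$.

For (1), apply this to $(0,C')\in\Mov_\alpha(C)$. Then $\Theta_0=0$, so we
can take $D'=\Theta_1$. For (2), apply it to $(p_iC_i)_i\in\Mov_r(C)$. Then
$|\Theta_i|\le p_i$, so we can take $D_i=\Theta_i/p_i$.

\emph{May-configurations.} Take $\sigma=+$, $C=(\Delta^n)$ and
$D=(\Theta^n)$. Suppose that moves
$(\Delta^n_i)_i\in\Mov_\kappa(\Delta^n)$ are given for all $n$. Enumerate
the countably many pairs $(i,T)$ and let $F_m$ consist of the first $m$.
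Let $G_m$ be the set that Lemma~\ref{lm:minimax} provides for $F_m$ and
$\varepsilon=1/m$. Since $G_m$ is finite and $C\preceq D$, there are
$n_1<n_2<\cdots$ such that
\[
U(\Theta^n)-U(\Delta^n)\ge-1/m\quad\text{for all $U\in G_m$ and $n\ge n_m$.}
\]
For $n_m\le n<n_{m+1}$, let $(\Theta^n_i)_i\in\Mov_\kappa(\Theta^n)$ be the
move given by the lemma for $F_m$. For $n<n_1$ choose any move. Then
\begin{equation}\label{eq:diag}
\liminf_n\bigl(T(\Theta^n_i)-T(\Delta^n_i)\bigr)\ge0
\quad\text{for all pairs }(i,T).
\end{equation}

For (1), the definition of $C\dl\alpha C'$ supplies moves of shape $\alpha$
with $(\Delta_1^n)=C'$. Taking $T=\omega$ in \eqref{eq:diag} gives
$|\Theta^n_1|\to1$. So $D'=(\Theta_1^n)$ is a may-configuration, and it has
the required properties.

For (2), write $C_i=(\Phi^n_i)$. Adding the discarded mass to slot $1$
gives moves of shape $r$ with $\Delta^n_i\ge p_i\Phi^n_i$. Taking
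$T=\omega$ in \eqref{eq:diag} gives $\liminf_n|\Theta^n_i|\ge p_i$. Since
$\sum_i|\Theta_i^n|\le1=\sum_ip_i$, it follows that $|\Theta^n_i|\to p_i$.
Put
\[
D_i=\bigl(\Theta^n_i/\max(p_i,|\Theta^n_i|)\bigr)_n .
\]
This is a may-configuration, and the $n$-th term of $p_iD_i$ is at most
$\Theta^n_i$. Hence $D\wk\sum_ip_i\cdot D_i$. The denominators tend to
$p_i$, so \eqref{eq:diag} gives $C_i\preceq D_i$. \qed
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thm:complete}
If $P\fmay Q$, then $P\LS Q$ and $P\lleq Q$. If $P\fmust Q$, then $P\FS Q$
and $P\fleq Q$.
\end{theorem}
\begin{proof}
At every $N\supseteq\fn(P,Q)$, the first hypothesis gives
$\interp P\preceq\interp Q$ for may-configurations. The second gives
$\interp Q\preceq\interp P$ for must-configurations. We treat the two kinds
together.

Define $s\mathrel{\R_N}D$ iff $\pd s\preceq D$ over $N$. Let $\Delta$ be a
finitely supported distribution. Since $\Delta=\sum_s\Delta(s)\pd s$,
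Proposition~\ref{prop:transfer}(2) shows that
\begin{equation}\label{eq:R}
C\preceq D\ \text{ and }\ C\wk\Delta\quad\text{imply}\quad\Delta\lift\R D .
\end{equation}
We check the clauses of Definition~\ref{def:sim} for $s\mathrel{\R_N}D$.
\begin{itemize}
\item If $s\ar\tau\Delta$, then $\pd s\wk\Delta$, and \eqref{eq:R} gives
clause~1.
\item If $s\ar\alpha\Delta$, then Proposition~\ref{prop:transfer}(1) gives
$D\dl\alpha D'$ with $\Delta\preceq D'$. Now \eqref{eq:R} with $C=\Delta$
gives clause~2.
\item For must-configurations, clauses 3 and 4 follow from
\eqref{eq:atoms}, because $R_X$ and $\tau.\omega$ belong to $\Fin_N$.
\end{itemize}
So $\R$ is a limit simulation, respectively a failure simulation. One more
use of \eqref{eq:R} gives $P\LS Q$, respectively $P\FS Q$.

For the logical preorders, we show by induction on $\varphi$ that
$C\preceq D$ and $C\models\varphi$ imply $D\models\varphi$. Truth and
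conjunction are immediate. The cases $\langle\alpha\rangle$ and $\bigoplus$
are the two parts of Proposition~\ref{prop:transfer}. The cases
$\mathbf{ref}$ and $\mathbf{div}$ follow from \eqref{eq:atoms}. \qed
\end{proof}

This closes the two chains of inclusions in the introduction and proves
Theorem~\ref{thm:main}. In particular $\LS$ and $\FS$ are preorders, and
each equals the intersection of its finite-depth approximants.

Finally, we show that the new ingredients disappear when there is no
divergence. Call a process \emph{convergent} if no state reachable from it
starts an infinite path of $\tau$-transitions. Call a simulation
\emph{plain} if its configurations are finitely supported distributions
and its matching moves use only finite derivations and discard no mass.
These are the weak transitions used in~\cite{DT12}.

\begin{corollary}
If $Q$ is convergent, then $P\pmay Q$ iff this is witnessed by a plain
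family satisfying clauses 1 and 2. If $P$ and $Q$ are convergent, then
$P\pmust Q$ iff this is witnessed by a plain family satisfying clauses
1--3.
\end{corollary}
\begin{proof}
Let $\Theta$ be a finitely supported distribution on states reachable from
a convergent process. By K\"onig's lemma, only finitely many $\tau$-paths
start in $\supp\Theta$. So every derivation from $\Theta$ is finite and
ends in a finitely supported distribution, and $\conv(\Theta)=1$.

For must testing, restrict attention to reachable states. Clause~4 is then
automatic. All moves from distributions preserve mass, and a distribution
can be a convex combination of subdistributions only if these are
distributions too. The claim follows from Theorem~\ref{thm:main}.

For may testing, a plain family is a limit simulation consisting of
constant sequences, which gives one direction. For the other, note that the
sums over paths in Lemma~\ref{lm:compact} are now finite, hence continuous.
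So that lemma also holds for conditions $T(\Theta_i)\ge b$. The first half
of the proof of Proposition~\ref{prop:transfer} then applies with
$\sigma=+$ to distributions $C\preceq D$, where $D$ is finitely supported
on states reachable from $Q$. The test $\omega$ gives $|\Theta_1|\ge1$ in
case (1) and $|\Theta_i|\ge p_i$ in case (2), so no mass is discarded. The
proof of Theorem~\ref{thm:complete}, restricted to such $D$, now produces a
plain family. \qed
\end{proof}

\section{Related and future work}

Testing for processes with both probability and nondeterminism goes back to
Yi and Larsen~\cite{YL92}. Jonsson and Yi~\cite{JY02} gave a simulation
characterisation for systems without internal actions. Finite probabilistic
CSP was treated in~\cite{DGHM08}, and finite-state probabilistic CSP
in~\cite{DGHM09}. We have taken weak derivations, the representation of
divergence by missing mass, and the general form of the logics from these
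two papers. The calculus, the early treatment of input and the question
answered here come from Deng and Tiu~\cite{DT12}. The non-probabilistic
theory of testing for the $\pi$-calculus is due to Boreale and De
Nicola~\cite{BD95}. Lemmas~\ref{lm:stop} and~\ref{lm:exit} and the
compactness of the space of policies are standard tools for Markov decision
processes~\cite{Put94}.

The completeness proofs of~\cite{DGHM08,DT12} pass through vector-based
testing. They return to a single success action by a theorem
of~\cite{DGMZ07}, which assumes finitely many states.
Lemma~\ref{lm:minimax} uses the separation idea of~\cite{DGMZ07}, but
applies it to a single move and finitely many tests. This is why the size
of the state space plays no role.

Infinite automata do appear in the work of Segala~\cite{Seg96} and of
Lynch, Segala and Vaandrager~\cite{LSV07}. There an observation is a vector
of success probabilities or a whole trace distribution, which is a
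different testing scenario. Chen, Fu, Long and Wu~\cite{CFLW25} study may
and fair testing equivalences for a randomised CCS with recursion. They
give contextual characterisations and leave must testing aside. Bernardi,
F\'er\'ee and Lopez~\cite{BFL26} characterise the must preorder uniformly
across several non-probabilistic calculi.

Three questions remain open.
\begin{itemize}
\item Our may preorder compares suprema. If one also observes whether the
supremum is attained, the preorder becomes strictly finer on infinite-state
processes. In Example~\ref{ex:lim}, the recursive test
$T=a(x).(\omega\pch{1/2}T)$ is passed by $P$ with probability $1$, while
$Q$ only comes arbitrarily close to $1$. We have not characterised this
finer preorder.
\item Unguarded recursion leads to infinite branching, where our proof of
Lemma~\ref{lm:compact} no longer applies.
\item Our tests use mismatch, and we do not know the corresponding
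characterisations for the calculus without it.
\end{itemize}

\end{document}
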